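\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CM}{\mathbb{CM}}
\newcommand{\MM}{\mathbb{MM}}
\newcommand{\NCCR}{\mathbb{NCCR}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Span}{Span}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Toric NCCRs by cutting corners]{Finding all toric noncommutative crepant resolutions by cutting corners}
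\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bocklandt's algorithm lists the toric noncommutative crepant resolutions of a toric
3-dimensional Gorenstein singularity. We give a short, self-contained proof of its
correctness. The proof rests on an elementary count of the rank 1 summands that are lost
when a corner is cut off the polygon of the singularity. It uses no dimer models, stacks
or derived equivalences, and it establishes the existence of a toric noncommutative
crepant resolution along the way.
\end{abstract}
\maketitle

\section{Introduction}

A noncommutative crepant resolution (NCCR) in the sense of Van den Bergh \cite{VdB}
replaces a Gorenstein singularity $R$ by an algebra $\End_R(T)$ that is Cohen-Macaulay
and has finite global dimension. If $R$ comes from a lattice polygon $P$ and $T$ is a sum
of graded reflexive modules of rank 1, the NCCR is called toric.

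In \cite{Boc} Bocklandt gave an algorithm that produces all toric NCCRs of such a ring.
It lists the rank 1 Cohen-Macaulay modules, selects the largest collections of them with
a Cohen-Macaulay endomorphism ring, and draws their quivers in a 3-torus. His main
theorem \cite[Theorem 7.1]{Boc} says that this procedure stops and that its output is
correct and complete.

The difficult point is that the largest collections are exactly the NCCRs. The proof in
\cite{Boc} obtains one toric NCCR from the theory of consistent dimer models, due to
Gulotta \cite{Gul}, Ishii and Ueda \cite{IU} and Broomhead \cite{Bro}. It compares the
other collections with this one by means of maximal modification algebras and derived
equivalences \cite{IW,VdB}. For termination it uses a finiteness theorem of Bruns and
Gubeladze \cite{BG}. \v{S}penko and Van den Bergh \cite{SVdB} later removed the dimer
models from the existence proof. They build a tilting bundle on a toric stack, and show
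that it generates by ruling out semi-orthogonal decompositions with a relative Serre
functor. They remark that they could not prove directly that their algebra is an NCCR.

We give a direct argument, which treats all toric NCCRs at once. Its basis is
Lemma~\ref{count}: when a corner of $P$ is removed, a collection loses at most as many
members as the normalized area of the triangle that is cut off. This lemma is used in
three ways.
\begin{itemize}
\item Cutting $P$ down to a triangle shows that a collection has at most $\vol(P)$ members.
\item Cutting a triangle down to $P$ shows that this bound is attained.
\item The case of equality supplies the short exact sequences that make the global
dimension finite.
\end{itemize}
A depth computation and the rank of a matrix then show that smaller collections are not
maximal. The finiteness of the list of Cohen-Macaulay modules comes out of the algorithm
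itself. Apart from the equivalence of the two usual definitions of an NCCR, we quote only
textbook algebra and toric geometry.

The main theorem is Theorem~\ref{main}. In the last section we apply the same description
to the finite quotients of the conifold.

\section{Acknowledgements}

The results below are known, and several ingredients are borrowed. The Cohen-Macaulay
criterion goes back to Stanley \cite{Sta}; see also \cite{BH,Per,Boc}. Forgetting a corner
is an idea of Bocklandt, as is the argument for Lemma~\ref{quiver}(1). The embedding of
the quiver is due to Craw and Quintero V\'elez \cite{CQV}. In Theorem~\ref{exist} the
sequence of cuts is adapted from Gulotta \cite{Gul}, and the rounding is the convex
induction of \cite{SVdB}. Recognizing NCCRs by their number of summands already occurs in
\cite[Appendix A]{SVdB}. Generation by Koszul sequences is a standard technique
\cite{VdB,BHu}. Lemmas~\ref{AB} and~\ref{approx} are special cases of results of Iyama
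and Wemyss \cite{IW}, and we include short proofs along their lines.

As far as we know, the new parts are Lemma~\ref{count} and its use in
Theorems~\ref{exist} and~\ref{gldim}. Its proof resembles the inductive proof of the
Sauer-Shelah lemma.

\section{Preliminaries}

\subsection{Toric rings}
Let $v_1,\dots,v_k\in\Z^2\times\{1\}$ be the corners of a convex polygon $P$, in cyclic
order, and let $\vol(P)$ be twice its area. For $m\in M=\Hom(\Z^3,\Z)$ put
$m_i=\langle m,v_i\rangle$. This makes $M$ a subgroup of $\Z^k$ containing
$\one=(1,\dots,1)$. If $P$ is a triangle then $|\Z^3/M|=\vol(P)$. We order $\Z^k$
componentwise, and write $e_i$ for its unit vectors and $|b|=\sum_i b_i$. For $b\in\Z^k$ put
\[
T(b)=\Span_\C\{x^m\mid m\in M,\ m\ge b\}\subset\C[x_1^{\pm1},\dots,x_k^{\pm1}].
\]
The following facts are standard \cite{CLS}. The ring $R=T(0)$ is a normal Gorenstein
domain of dimension 3. Its $M$-graded reflexive modules of rank 1 are the $T(b)$, and the
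graded shifts of $T(b)$ are the $T(b+m)$ with $m\in M$. We have $T(b)\cong T(c)$ if and
only if $b-c\in M$, and $\Hom_R(T(b),T(c))=T(c-b)$.

Let $\m$ be the graded maximal ideal of $R$. For a face $G$ of $P$, including $P$ and the
empty face, let $R_G$ be obtained by inverting the monomials $x^m\in R$ for which $m$
vanishes on $G$.

\begin{theorem}[{Bruns-Herzog \cite[Theorem 6.2.5]{BH}}]\label{local}
Let $L^\bullet$ be the complex with $L^i=\bigoplus_{\dim G=2-i}R_G$ whose differential
consists of the inclusions, multiplied by the incidence signs of $P$. Then
$H^i_\m(X)\cong H^i(L^\bullet\otimes_RX)$ for every $R$-module $X$.
\end{theorem}

\subsection{Modifying modules and NCCRs}
The depth of a finitely generated $R$-module is the minimum of its depths at the maximal
ideals. The module is \emph{Cohen-Macaulay} (CM) if its depth is at least 3. For a graded
module this can be tested at $\m$. We write $\Hom=\Hom_R$ and $X^*=\Hom(X,R)$, and use the
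following facts freely (see \cite{BH}).
\begin{itemize}
\item If $0\to X\to Y\to Z\to0$ is exact then $\depth X\ge\min(\depth Y,\depth Z+1)$ and
$\depth Z\ge\min(\depth Y,\depth X-1)$.
\item The functor $(-)^*$ is an exact duality on CM modules.
\item A reflexive module $X$ has depth at least 2. It is CM at the nonmaximal primes, so
$\Ext^1_R(X,R)$ has finite length.
\item If $X$ and $Y$ are reflexive then so is $\Hom(X,Y)$, and the trace gives a natural
isomorphism $\Hom(X,Y)^*\cong\Hom(Y,X)$. (Check this at the primes of height 1, where
$X$ and $Y$ are free.)
\end{itemize}

Let $\add T$ denote the class of direct summands of the modules $T^n$. A nonzero reflexive
module $T$ is \emph{modifying} if $\End(T)$ is CM. It is \emph{maximal modifying} if,
in addition, every reflexive $U$ for which $T\oplus U$ is modifying lies in $\add T$. The
algebra $\End(T)$ is an \emph{NCCR} if it is CM and has finite global dimension. By
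\cite[Lemma 4.2]{VdB} this is equivalent to being homologically homogeneous, the
definition used in \cite{Boc}. These notions depend only on $\add T$, so as usual we
discard repeated summands.

\begin{lemma}\label{AB}
Let $T$ be a modifying module with $R$ as a summand. If every finitely generated right
module over $A=\End(T)$ has finite projective dimension, then $A$ is an NCCR and $T$ is
maximal modifying.
\end{lemma}
\begin{proof}
We show by induction on the projective dimension that an $A$-module $W$ which is CM over
$R$ is projective. Take an exact sequence $0\to W'\to A^n\to W\to0$. Then $W'$ is CM, and
hence projective. As $A^*\cong A$, the left module $W'^*$ is projective too. So the dual
sequence splits, and therefore so does the original one.

Third syzygies are CM, so the global dimension is at most 3. If $T\oplus U$ is modifying
then $\Hom(T,U)$ is CM, so it is a summand of some $A^n$. Multiplying by the idempotent
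of the summand $R$ shows that $U$ is a summand of $T^n$.
\end{proof}

\section{Modifying sets}

\subsection{The Cohen-Macaulay condition}
Give $0$ the sign $+$. We say that $d\in\Z^k$ \emph{alternates} if four of its entries,
taken in cyclic order, have signs $+,-,+,-$. Thus $d$ does not alternate precisely when
$\{i\mid d_i\ge0\}$ is a cyclic interval, possibly empty or everything.

\begin{lemma}\label{cm}
$T(b)$ is CM if and only if $m-b$ does not alternate for any $m\in M$.
\end{lemma}
\begin{proof}
The module $R_G\otimes T(b)$ is spanned by the $x^m$ with $m_i\ge b_i$ for all $v_i\in G$.
For fixed $m$ let $Y\subset P$ be the union of the faces $G$ satisfying this condition.
The degree $m$ part of $L^\bullet\otimes T(b)$ is the augmented cellular chain complex of
$Y$, so $H^i_\m(T(b))_m=\tilde H_{2-i}(Y,\C)$ by Theorem~\ref{local}. Every component of
$Y$ is a point, an arc or $P$. Hence these groups vanish for all $i<3$ if and only if $Y$
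has at most one component.
\end{proof}

\begin{definition}
A \emph{modifying set} is a nonempty union $S\subset\Z^k$ of cosets of $M$ such that no
difference of two elements of $S$ alternates. We write $\#S$ for the number of cosets and
put $T_S=\bigoplus_{s\in S/M}T(s)$, with one representative for each coset.
\end{definition}

We will see in a moment that $\#S$ is finite. By Lemma~\ref{cm}, the $T_S$ are then
exactly the modifying modules that are sums of graded modules of rank 1. Translating $S$
does not change $\End(T_S)$.

\subsection{Removing a corner}
The definition of a modifying set still makes sense if the cyclic list $v_1,\dots,v_k$
contains other lattice points on the boundary of $P$ besides the corners. We allow this
in the next lemma.

\begin{lemma}\label{count}
Suppose that $v_k$ is a corner and that $v_1,\dots,v_{k-1}$ are not collinear. Let
$\Delta$ be the triangle $v_1v_{k-1}v_k$. If $S$ is a modifying set then so is its
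projection $S'\subset\Z^{k-1}$, and
\[
\#S\le\#S'+\vol(\Delta).
\]
If both sides are equal and finite, then every triple of integers has the form
$(b_1,b_{k-1},b_k)$ for some $b$ with $b\in S$ and $b+e_k\in S$.
\end{lemma}
\begin{proof}
Forgetting an entry cannot create an alternation, so $S'$ is modifying. Put
\[
D=\{b\in\Z^k\mid b-pe_k\in S\text{ and }b+qe_k\in S\text{ for some }p\ge0,\ q>0\}.
\]
This is a union of cosets of $M$. Each fibre of $S\to S'$ has at most one element outside
$D$, namely its largest. Hence $\#S\le\#S'+\#(S\cap D)$.

We claim that $b\mapsto(b_1,b_{k-1},b_k)$ is injective on $D$. Suppose that $b,c\in D$
have the same image. Choose $p\ge0$ and $q>0$ with $b-pe_k\in S$ and $c+qe_k\in S$. The
difference $d=(b-pe_k)-(c+qe_k)$ has $d_1=d_{k-1}=0$ and $d_k<0$. It does not alternate,
so $d_i\ge0$ for $1<i<k-1$. Thus $b\ge c$, and by symmetry $b=c$.

It follows that $\#D\le|\Z^3/M|=\vol(\Delta)$, which gives the inequality. Equality forces
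$D\subset S$ and forces $D$ to map onto $\Z^3$. For $b\in D$ we then have
$b+e_k\in D\cup S=S$.
\end{proof}

We return to the list of corners. For $3\le j\le k$ let $P_j$ be the polygon
$v_1\dots v_j$, and let $S_j\subset\Z^j$ be the projection of $S$. Since
$\#S_3\le|\Z^3/M|=\vol(P_3)$, adding up the inequalities of the lemma gives the following.

\begin{corollary}\label{bound}
Every modifying set satisfies $\#S\le\vol(P)$. If equality holds then $S_3=\Z^3$, and for
$4\le j\le k$ every triple of integers has the form $(b_1,b_{j-1},b_j)$ with
$b,b+e_j\in S_j$.
\end{corollary}

We call a modifying set \emph{full} if $\#S=\vol(P)$.

\subsection{Existence of full sets}

\begin{theorem}\label{exist}
Every convex lattice polygon has a full set.
\end{theorem}
\begin{proof}
For a triangle, $\Z^3$ is full.

Suppose that a polygon has a full set $S$. Let $v$ be a corner and let $p,q\ne v$ be
lattice points on the two edges at $v$. We show that the polygon left after cutting off
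the triangle $pvq$, if it is 2-dimensional, has a full set. If $p$ is not a corner, write
$p=\lambda v_i+(1-\lambda)v_{i+1}$, insert it in the list, and give each $b\in S$ the new
entry
\[
b_p=\lfloor\lambda b_i+(1-\lambda)b_{i+1}\rfloor .
\]
This rule is monotone, and it commutes with adding elements of $M$, in particular $\one$.
So if the entries $i$ and $i+1$ of $b-c$ are both $\ge0$, or both $\le-1$, then the same
holds for the new entry. No alternation is created, and we obtain a modifying set with
the same number of cosets. Do the same for $q$, and then forget $v$. By Lemma~\ref{count}
we lose at most $\vol(pvq)$ cosets, so by Corollary~\ref{bound} the result is full.

It remains to reach $P$ from a triangle by such cuts. Let $W$ be a list of integral linear
forms on $\R^2$ that goes once around the origin, and in which cyclically consecutive
forms are a $\Z$-basis. Put
\[
P_W=\{y\in\R^2\mid w(y)\ge\textstyle\min_Pw\text{ for all }w\in W\}.
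\]
Each line $w=\min_Pw$ touches $P$, and hence $P_W$. So the corners of $P_W$ are exactly
the intersections of consecutive lines, and these are lattice points. For
$W=((1,0),(0,1),(-1,-1))$ we get a triangle. Inserting $w+w'$ between neighbours $w,w'$
keeps every corner except possibly the intersection of their two lines. It therefore
either changes nothing or makes a cut as above. By the Euclidean algorithm, finitely many
insertions put all primitive inner edge normals of $P$ in $W$, and then $P_W=P$.
\end{proof}

\section{Full sets and toric NCCRs}

\subsection{Finite global dimension}

\begin{theorem}\label{gldim}
If $S$ is full, then every finitely generated right module over $A=\End(T_S)$ has finite
projective dimension.
\end{theorem}
\begin{proof}
Grade $\tilde R=\C[x_1,\dots,x_k]$ by $\Z^k/M$ and put $F_b=x^b\tilde R$ for $b\in\Z^k$.
These are the graded free modules of rank 1, and the degree 0 maps $F_b\to F_c$ form
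$T(c-b)$. So $A$ is the ring of degree 0 endomorphisms of $F=\bigoplus_{s\in S/M}F_s$, and
\[
N\mapsto N_S=\Hom_{\tilde R}(F,N)_0=\bigoplus_{s\in S/M}N_s
\]
is an exact functor from graded $\tilde R$-modules to right $A$-modules.

Triangulate $P$ by the diagonals through $v_1$. For a set of indices $J$, let $N^J$ be $N$
with all $x_i$, $i\notin J$, inverted. Define a \v{C}ech complex of $A$-modules in degrees
0 and 1, with one summand for each triangle and each diagonal:
\[
\Gamma N:\quad\bigoplus_{j=3}^{k}\bigl(N^{\{1,j-1,j\}}\bigr)_S\longrightarrow
\bigoplus_{j=3}^{k-1}\bigl(N^{\{1,j\}}\bigr)_S,\qquad(n_j)\mapsto(n_j-n_{j+1}).
\]
Call $N$ \emph{good} if $\Gamma N$ is quasi-isomorphic to a bounded complex of finitely
generated projective $A$-modules. Summands of good modules are good. Since $\Gamma$ is
exact, if two terms of a short exact sequence are good then so is the third.

\smallskip
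\emph{Claim 1. For $t\in S$ the natural map $(F_t)_S\to\Gamma F_t$ is a quasi-isomorphism.
In particular $F_t$ is good.}

The complex is a direct sum over the monomials $x^s$ with $s\in S$. Such a monomial lies
in $F_t^J$ exactly when $J$ is contained in the cyclic interval $I=\{i\mid s_i\ge t_i\}$.
If $I$ is everything, that is if $x^s\in F_t$, its part of the complex is a surjection
$\C^{k-2}\to\C^{k-3}$ whose kernel consists of the constant vectors. If $1\notin I$, its
part is zero. Otherwise the complement of $I$ is $\{i\mid p<i<q\}$, with $1\le p$ and
$p+1<q\le k+1$. The differential then has two blocks, either of which may be empty:
\[
(n_3,\dots,n_p)\mapsto(n_j-n_{j+1})_{3\le j\le p},\qquad
(n_{q+1},\dots,n_k)\mapsto(n_j-n_{j+1})_{q\le j<k}.
\]
Here $n_{p+1}=n_q=0$, so both blocks are bijective.

\smallskip
\emph{Claim 2. Every finitely generated graded $\tilde R$-module is good.}

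Put $C_j(b)=F_b/F_{b+e_j}$. We show for $j=k,k-1,\dots,4$ that all $C_j(b)$ are good.
Assume this for the indices above $j$. Then the goodness of $F_b$ depends only on
$(b_1,\dots,b_j)$, so by Claim 1
\begin{equation}\label{known}
F_b\text{ is good whenever }(b_1,\dots,b_j)\in S_j.
\end{equation}
For $i\notin\{1,j-1,j\}$ consider the exact sequence
\[
0\to C_j(b+e_i)\to C_j(b)\to F_b/(x_i,x_j)F_b\to0 .
\]
Its last term is good. For $i>j$ this follows from the same sequence with $i$ and $j$
exchanged. For $1<i<j-1$ no triangle contains both $v_i$ and $v_j$, so $\Gamma$ sends this
term to zero. Hence the goodness of $C_j(b)$ depends only on $(b_1,b_{j-1},b_j)$. By
Corollary~\ref{bound} we may therefore assume that $b$ and $b+e_j$ both project into $S_j$.
Then $F_b$ and $F_{b+e_j}$ are good by \eqref{known}, and so is $C_j(b)$.

Now \eqref{known} holds for $j=3$. As $S_3=\Z^3$, all $F_b$ are good. By Hilbert's syzygy
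theorem every finitely generated graded module has a finite resolution by graded summands
of finite sums of the $F_b$. This proves the claim.

\smallskip
Finally, let $A^{n_2}\to A^{n_1}\to A^{n_0}\to W\to0$ be an exact sequence of $A$-modules.
The first two maps come from a complex $F^{n_2}\to F^{n_1}\to F^{n_0}$. Let $Z$ and $B$ be
the kernel and the image of $F^{n_2}\to F^{n_1}$. By Claim 1 we have an exact sequence
\[
0\to H^0\Gamma Z\to A^{n_2}\to H^0\Gamma B\to H^1\Gamma Z\to0 .
\]
The module $H^0\Gamma B$ embeds in the kernel of $A^{n_1}\to A^{n_0}$, which is the image
of $A^{n_2}$. So the middle map is onto, and $\Gamma Z$ is quasi-isomorphic to the kernel
of $A^{n_2}\to A^{n_1}$. Since $Z$ is good, this syzygy of $W$ has finite projective
dimension.
\end{proof}

\subsection{Maximality}

\begin{lemma}\label{approx}
Let $T$ be maximal modifying and let $E$ be modifying. Suppose that
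$0\to K\to X\xrightarrow{f}E\to0$ is exact, that $X\in\add T$, and that every map $T\to E$
factors through $f$. Then $K\in\add T$, and $\Hom(X,E)\to\Hom(K,E)$ is onto.
\end{lemma}
\begin{proof}
The module $K$ is reflexive, and for $Y\in\add T$ the sequence
\begin{equation}\label{seq}
0\to\Hom(Y,K)\to\Hom(Y,X)\to\Hom(Y,E)\to0
\end{equation}
is exact. Its middle term is CM and its last term has depth at least 2. So $\Hom(Y,K)$ and
its dual $\Hom(K,Y)$ are CM.

Let $I$ and $J$ be the images of $\Hom(X,E)$ and $\Hom(K,X)$ in $\Hom(K,E)$. By \eqref{seq}
with $Y=X$, the module $I$ is also the image of $\End(X)$. So $I\subset J$, and $J/I$ is a
quotient of the cokernel of the restriction $\End(X)\to\Hom(K,X)$. Dualizing the same
sequence embeds this cokernel in $\Ext^1_R(\Hom(X,E),R)$, so $J/I$ has finite length. On
the other hand $I\cong\Hom(X,E)/\End(E)$ has depth at least 2, so $\Ext_R^1(J/I,I)=0$. Thus
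$J/I$ is a summand of the torsion-free module $J$, and $J=I$.

The sequence $0\to\End(K)\to\Hom(K,X)\to I\to0$ now shows that $\End(K)$ is CM. So
$T\oplus K$ is modifying and $K\in\add T$. Taking $Y=K$ in \eqref{seq} gives
$\Hom(K,E)=J=I$.
\end{proof}

\begin{theorem}\label{equiv}
For a modifying set $S$ containing $0$ the following are equivalent:
\begin{itemize}
\item[(a)] $S$ is full;
\item[(b)] $\End(T_S)$ is an NCCR;
\item[(c)] $T_S$ is maximal modifying.
\end{itemize}
\end{theorem}
\begin{proof}
Theorem~\ref{gldim} and Lemma~\ref{AB} give (a)$\Rightarrow$(b)$\Rightarrow$(c).

Assume (c), and let $V$ be a full set, which exists by Theorem~\ref{exist}. For each
$b\in V/M$, monomial generators of the modules $\Hom(T(s),T(b))$, $s\in S/M$, give an
$M$-graded exact sequence
\[
0\to K_b\to X_b\to T(b)\to0 .
\]
Here $X_b$ is a finite sum of modules $T(s)$ with $s\in S$, and every map $T_S\to T(b)$
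factors through $X_b\to T(b)$. This map is onto because $0\in S$. Apply Lemma~\ref{approx}
to the sum of these sequences. We find that $K_b\in\add T_S$ and that
\[
0\to\Hom(T(b),T(c))\to\Hom(X_b,T(c))\to\Hom(K_b,T(c))\to0
\]
is exact for all $c\in V/M$. Factor the identity of $K_b$ through some $T_S^n$ and take
homogeneous components. This makes $K_b$ a graded summand of a finite sum of modules
$T(s)$ with $s\in S$. By the Krull-Schmidt theorem for graded modules it is itself such a
sum.

Let $H(b,c)\in\Q(\!(t)\!)$ be the Hilbert series of $\Hom(T(b),T(c))$, where $x^m$ has
degree $|m|$. Note that $H(s+m,c)=t^{-|m|}H(s,c)$ for $m\in M$. By the last sequence, every
row of the square matrix $(H(b,c))_{b,c\in V/M}$ is a linear combination of the $\#S$ rows
$(H(s,c))_{c\in V/M}$ with $s\in S/M$. This matrix is invertible, because
\[
t^{|b|-|c|}H(b,c)=\sum_{u\in b-c+M,\ u\ge0}t^{|u|}\equiv\delta_{bc}\pmod t .
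\]
Hence $\#S\ge\#V=\vol(P)$, and $S$ is full.
\end{proof}

\begin{remark}
The modules $K_b$ are graded. So in (c) it makes no difference whether maximality is
tested on all reflexive modules or only on the graded ones.
\end{remark}

\section{Embedded quivers}

Let $\kappa:\R^k\to M\otimes\R$ be the orthogonal projection. This is the map
$(\phi\phi^T)^{-1}\phi$ of \cite{Boc}, and $\kappa(b+m)=\kappa(b)+m$ for $m\in M$. Let $S$
be a modifying set. We say that $b\in S$ \emph{covers} $c\in S$ if $b\ge c$, $b\ne c$ and
no other element of $S$ lies between them. For each such pair draw a straight arrow from
$\kappa(b)$ to $\kappa(c)$. Dividing by $M$ gives the \emph{embedded quiver} $Q_S$ in the
torus $(M\otimes\R)/M$. Its \emph{homotopy algebra} is its path algebra with homotopic
paths identified. Two embedded quivers are \emph{affine equivalent} if an affine
automorphism of the torus carries the arrows of one onto those of the other. For instance,
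translating $S$ gives an affine equivalent quiver.

\begin{lemma}\label{quiver}
Let $S$ be a modifying set.
\begin{enumerate}
\item Different cosets in $S$ give different points of the torus.
\item $\End(T_S)$ is the homotopy algebra of $Q_S$, and the arrows are a minimal set of
graded generators over the vertex idempotents.
\item $Q_S$ is finite and can be computed. Affine equivalence of two such quivers can be
decided.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise some difference $d\ne0$ of elements of $S$ is orthogonal to $M$. Since
$d\cdot\one=0$, the cyclic interval $\{i\mid d_i\ge0\}$ is neither empty nor everything. A
line separating these corners from the others gives $y\in M\otimes\R$ with $y_i>0$ on the
interval and $y_i<0$ off it. Then $d\cdot y>0$, a contradiction.

(2) Associate to the monomial map $x^m:T(b)\to T(c)$ the pair $b+m\ge c$. This identifies
a basis of $\End(T_S)$ with the pairs $b\ge c$ in $S$ up to translation by $M$, and
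composition becomes concatenation. The covers are the nontrivial pairs that do not factor.
Intervals in $S$ are finite, so every pair is a product of covers. Finally, two paths with
a common start are homotopic exactly when their lifts to $M\otimes\R$ have a common end.
By (1) this means that they give the same pair.

(3) Fix $b,c\in S$. Write the polyhedron $\{y\in M\otimes\R\mid b+y\ge c\}$ as
$\Pi+\sum_i\R_{\ge0}w_i$, where $\Pi$ is the convex hull of its vertices and the $w_i\in M$
generate the rays of the cone $y\ge0$. If $b+m-2w_i\ge c$ then $b+m$ does not cover $c$.
So only the $m$ in the bounded set $\Pi+\sum_i[0,2]w_i$ can give covers, and each is tested
by inspecting the finite box between $c$ and $b+m$.

Each $-w_i$ is a sum of direction vectors of arrows, so these vectors span $M\otimes\R$.
An affine equivalence is therefore determined by the images of three arrows with
independent directions. This leaves finitely many candidates to check.
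\end{proof}

\section{The algorithm}

Fix a basis of $M$. Each coset of $M$ in $\Z^k$ has a unique \emph{normalized} element $b$,
the one with $\kappa(b)\in[0,1)^3$. The algorithm of \cite{Boc} has three steps.

\subsection{Listing the Cohen-Macaulay modules}\label{stepone}
Step 1 builds the list $\CM$ for $P_3,P_4,\dots,P_k=P$ in turn. Call $b$ a CM vector if
$T(b)$ is CM. By Lemma~\ref{cm}, all of the finitely many cosets in $\Z^3$ are CM for $P_3$,
and a CM vector for $P_j$ projects to one for $P_{j-1}$. So for each listed $b\in\Z^{j-1}$
we must find the integers $z$ for which $(b,z)$ is CM.

Let $M^+$ be the set of $m\in M$ for which $d=m-b$ has signs $+,-,+$ at some indices
$p<q<r<j$. Define $M^-$ in the same way with signs $-,+,-$. Both sets are nonempty, since
$v_1,v_2,v_3$ are linearly independent. An alternation of $m-(b,z)$ has to involve the
index $j$. So $m-(b,z)$ alternates exactly when
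\[
m\in M^+\text{ and }m_j<z,\qquad\text{or}\qquad m\in M^-\text{ and }m_j\ge z .
\]
We call such an $m$ an \emph{obstruction} to $z$.

The diagonals of the quadrilateral $v_pv_qv_rv_j$ cross, so
$v_j=\alpha v_p-\beta v_q+\gamma v_r$ with $\alpha,\beta,\gamma>0$. If $p,q,r$ witness that
$m\in M^\pm$, then
\[
m_j=(\alpha b_p-\beta b_q+\gamma b_r)\pm(\alpha|d_p|+\beta|d_q|+\gamma|d_r|).
\]
Hence the obstructions to a given $z$ lie in finitely many explicit tetrahedra and can be
listed. The formula also shows that
\[
l=1+\max_{m\in M^-}m_j\qquad\text{and}\qquad u=\min_{m\in M^+}m_j
\]
exist. The vector $(b,z)$ is CM if and only if $l\le z\le u$.

To find this finite interval, the algorithm starts from any $z$. As long as there is an
obstruction $m$, it jumps to the nearest value that $m$ does not obstruct: down to $m_j$ in
the first case, and up to $m_j+1$ in the second. (The latter is misprinted as $m_j-1$ in the
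arXiv text of \cite{Boc}.) A downward jump starts above $u$ and ends at a value $\ge u$. An
upward jump starts below $l$ and ends at a value $\le l$. So the jumps cannot go on for ever
in one direction. If they change direction then $u<l$, and $b$ is discarded. Otherwise they
end at some $z\in[l,u]$, and testing $z\pm1,z\pm2,\dots$ up to the first failure on each side
gives the whole interval. The resulting vectors $(b,z)$ are normalized and listed.

\subsection{Selecting the largest sets and their quivers}
Step 2 runs through the subsets of $\CM$ that contain $0$ and in which every difference,
once normalized, lies in $\CM$. It does so in order of increasing size, and puts those of
the largest size in the list $\MM$.

Step 3 constructs the embedded quiver of each member of $\MM$. It adds the quiver to the list
$\NCCR$ unless an affine equivalent one is already there.

\subsection{Correctness of the algorithm}

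\begin{theorem}[Bocklandt]\label{main}
For every toric 3-dimensional Gorenstein ring $R$, given by
$v_1,\dots,v_k\in\Z^2\times\{1\}$, the algorithm terminates. Its output is as follows.
\begin{enumerate}
\item $\CM$ has exactly one vector for each isomorphism class of graded CM modules of rank 1.
\item $\MM$ describes exactly the maximal modifying modules that are sums of graded CM
modules of rank 1 and have $R$ as a summand.
\item $\NCCR$ consists of the embedded quivers of all toric NCCRs of $R$, one from each
affine equivalence class.
\end{enumerate}
\end{theorem}
\begin{proof}
Section~\ref{stepone} shows that Step 1 terminates and proves (1). Step 2 is a finite
search, and Step 3 terminates by Lemma~\ref{quiver}(3).

By Lemma~\ref{cm}, the subsets examined in Step 2 are the sets of normalized elements of
the modifying sets containing $0$. By Corollary~\ref{bound}, and Theorem~\ref{exist} followed
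by a translation, the largest of these are the full ones. Theorem~\ref{equiv} now gives (2).

Every toric NCCR has the form $\End(T_S)$ for a modifying set $S$. We may translate $S$ so
that it contains $0$, as this changes neither the algebra nor the affine equivalence class
of $Q_S$. By Theorem~\ref{equiv}, such a set gives an NCCR if and only if it is full, that
is, if and only if it occurs in $\MM$. Together with Lemma~\ref{quiver} this gives (3).
\end{proof}

\section{An example: quotients of the conifold}

Bocklandt applied his theorem to show that, when $P$ is a parallelogram, all toric NCCRs are
connected by mutations \cite[Section 8]{Boc}. Tomonaga \cite{Tom} has since treated all class
groups of rank 1 by means of upper sets. With full sets, the case of a parallelogram becomes
the familiar flipping argument for height functions. Here a \emph{mutation} takes place at a
vertex with two incoming and two outgoing arrows. It replaces the summand at that vertex by
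the kernel of the sum of the incoming maps.

\begin{corollary}[Bocklandt]
If $P$ is a parallelogram, every toric NCCR can be mutated into the one whose quiver is a
square grid.
\end{corollary}
\begin{proof}
Put $\pi(b)=(b_1-b_3,b_2-b_4)$ and $\eta(b)=b_1-b_2+b_3-b_4$. The pair $(\pi,\eta)$
identifies $\Z^4/\Z\one$ with the integer triples of even sum. The form $\eta$ vanishes on
$M$, and $\pi(M)$ has index $|\det(v_1-v_3,v_2-v_4)|=\vol(P)$ in $\Z^2$. Some vector in
$d+\Z\one$ alternates if and only if $\min(d_1,d_3)>\max(d_2,d_4)$ or
$\min(d_2,d_4)>\max(d_1,d_3)$. This is equivalent to
\[
|\eta(d)|>|d_1-d_3|+|d_2-d_4| .
\]
So the full sets are the graphs of the $\pi(M)$-periodic functions $h:\Z^2\to\Z$ for which
$h(0)$ is even and the values at neighbouring points differ by $\pm1$.

Let $\eta$ attain its maximum on a full set $S$ at $b$. The four neighbours of $\pi(b)$ show
that $b+e_2$, $b+e_4$, $b-e_1$ and $b-e_3$ lie in $S$. By maximality, any other $c\in S$ with
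$c\ge b$, $c\ne b$ has $c\ge b+e_2$ or $c\ge b+e_4$, and similarly below $b$. So these four
elements give all the arrows at $b$. The kernel of $T(b+e_2)\oplus T(b+e_4)\to T(b)$ is
$T(b+e_2+e_4)$, so the mutation at $b$ lowers $h$ by 2 on $\pi(b)+\pi(M)$.

As long as $\max h-\min h\ge2$, this leaves the minimum unchanged. After finitely many
mutations $h$ therefore takes only two values. Then $S$ is a translate of
$\eta^{-1}\{0,1\}$, whose quiver is the square grid on $\R^2/\pi(M)$.
\end{proof}

\end{document}
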